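\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\bv{\mathbf{v}}
\def\bz{\mathbf{z}}
\def\bP{\mathbf{P}}
\def\bY{\mathbf{Y}}

\title{Insider trading with risk aversion\\ and a random announcement time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the continuous-time Kyle--Back model has an equilibrium when the insider has exponential utility and the value of the asset is announced at an independent random time. The result holds for every level of risk aversion, every finitely supported law of the value and every non-decreasing hazard rate, integrable or not. When the hazard rate is not integrable, equilibria of the type known under risk neutrality are impossible, and the price that we construct reaches the true value in finite time.
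\end{abstract}

\noindent\textbf{Key words:} Kyle--Back model, exponential utility, random horizon, stochastic target.

\medskip
\noindent\textbf{AMS 2020 subject classification:} Primary: 91B26, 60H30; Secondary: 91G15, 93E20, 35K58.

\section{Introduction}

The model of Kyle \cite{Kyle}, in the continuous-time form given to it by Back \cite{Back}, is the standard description of how private information enters prices. An insider knows the value $V$ of an asset and hides her orders among those of noise traders. Competitive market makers see only the total order flow and quote the conditional expectation of $V$. In the basic version the insider is risk neutral and knows the date at which $V$ becomes public. Both assumptions are restrictive. News of a takeover or of a clinical trial may break at any moment, and the danger of losing her advantage before she has used it should matter most to an insider who dislikes risk.

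\medskip
\noindent In mathematical terms, the order flow is $Y=Z+\int_0^\cdot\beta_sds$, where $Z$ is a Brownian motion and $\beta$ is the trading rate of the insider. Given an announcement time $\tau$ and a risk aversion $\alpha>0$, one looks for a functional $P$ of the past of $Y$ and a rate $\beta$ such that
\begin{equation}\label{eq:intro}
\beta\ \text{ maximizes }\ \E\left[-\exp\left(-\alpha\int_0^\tau(V-P_t)\beta_t\,dt\right)\right],
\qquad P_t=\E[V\,|\,Y_s,\ s\le t].
\end{equation}

\noindent The two features of \eqref{eq:intro} have so far been studied separately. For a risk neutral insider and an exponential time $\tau$, an equilibrium was found by Back and Baruch \cite{BB} when $V$ takes two values, by Caldentey and Stacchetti \cite{CS} in a Gaussian model, and by \c{C}etin \cite{Cetin} for more general laws. Other random horizons are considered in \cite{CD}. For exponential utility and a deterministic $\tau$, the Gaussian case is due to Baruch \cite{Baruch} and Cho \cite{Cho}, and Bose and Ekren \cite{BE} treat a class of non-Gaussian laws when the risk aversion is small. To the best of our knowledge, existence for a general finitely supported law of $V$ has remained open when risk aversion and a random announcement are both present, even for an exponential time.

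\medskip
\noindent Two obstacles appear in the combined problem. The constructions just quoted rest on a one-dimensional state variable. Such a variable is available because the random part of the certainty equivalent $U$ of the insider is affine in $V$. A hazard rate $r$ adds the term $r(e^{\alpha U}-1)/\alpha$ to the dynamics of $U$, and this structure is lost. Moreover, the new term drives $U$ to infinity in finite time on some paths. This cannot be avoided. In the equilibrium of \cite{BB}, the law of $Y$ given $V$ is equivalent to the Wiener measure on bounded intervals. We show that no equilibrium has this property when $\alpha>0$ and $r$ is not integrable.

\medskip
\noindent Our main result, Theorem \ref{th:main}, states that \eqref{eq:intro} nevertheless has a solution for every $\alpha>0$, every finitely supported law of $V$ and every non-decreasing hazard rate. This covers exponential, uniform and Gompertz times, as well as their minimum with a fixed deadline. The price is obtained as the control which keeps the certainty equivalents of all types of insider non-negative, that is, from a stochastic target problem in the sense of \cite{ST}. The decisive observation is that the boundary of the set of feasible states moves monotonically in time. This bounds the drift of the price by a multiple of its volatility, so that a bounded drift of the order flow turns the price into a martingale. A fixed point argument then matches the law of $V$. We do not address uniqueness, laws with infinite support, or hazard rates which decrease somewhere.

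\medskip
\noindent Section \ref{sec:prel} describes the model. In Section \ref{sec:insider} we solve the problem of the insider and reduce the search for an equilibrium to a constrained system of linear equations. This system is analysed in Section \ref{sec:analysis}, which ends with the existence theorem. Section \ref{sec:reveal} deals with the revelation of $V$ when $r$ is not integrable.

\medskip
\noindent\textbf{Notations:} We write $x\cdot y$ and $|x|$ for the Euclidean product and norm, and $|x|_1:=\sum_i|x_i|$. The canonical basis of $\R^n$ is $(e_i)$, and $\1:=(1,\dots,1)$. Positive and negative parts of vectors are taken componentwise. The unit simplex is $\cK:=\{q\in\R_+^n,\ q\cdot\1=1\}$. The stochastic exponential of $M$ is $\cE(M)$. The constant $C$ may change from one line to the next.

\section{Preliminaries}\label{sec:prel}

\subsection{The announcement time}

Let $T\in(0,\infty]$ and $r:[0,T)\to\R_+$. We assume throughout that
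\begin{itemize}
\item[\textbf{(H1)}] the function $r$ is non-decreasing.
\end{itemize}
Set $S_t:=\exp(-\int_0^tr_sds)$ and $f:=rS$. The announcement time $\tau\le T$ is independent of all other random quantities, and $\tau>t$ with probability $S_t$ for $t<T$. We suppose that $\tau$ is finite, so that exactly one of the following holds.
\begin{itemize}
\item[\textbf{(H2a)}] $T<\infty$ and $S_T>0$. In this case we set $I:=[0,T]$.
\item[\textbf{(H2b)}] $S_T=0$, that is $\int_0^Tr_sds=\infty$. In this case we set $I:=[0,T)$.
\end{itemize}
In both cases $S_t>0$ for every $t\in I$.

\subsection{Strategies and equilibrium}

The value $V$ equals $v_i$ with probability $\mu_i>0$, where $v_1<\dots<v_n$ and $n\ge2$. We write $v:=(v_1,\dots,v_n)$ and $\Delta:=v_n-v_1$. Multiplying values and prices by $\alpha$, we may and do assume that
\[\alpha=1.\]
Let $\Omega$ be the space of continuous paths on $I$ starting from $0$, with canonical process $Y$, canonical filtration $(\cF_t)$ and Wiener measure $\P$. A \emph{pricing rule} is a progressively measurable process $P$ on $\Omega$ with values in $[v_1,v_n]$.

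\medskip
\noindent A \emph{strategy} consists of a filtered probability space, a Brownian motion $Z$ and a progressively measurable rate $\beta$ such that $\int_0^t\beta_s^2ds<\infty$ a.s.\ for $t<T$. Under (H2a) we also require $\int_0^T|\beta_s|ds<\infty$ a.s. No moment condition is imposed. The order flow is $Y:=Z+\int_0^\cdot\beta_sds$, and the price is $P$ evaluated along this path. When $V=v_i$, the gain and the cost of the insider are
\begin{equation}\label{eq:cost}
G_t:=\int_0^t(v_i-P_s)\beta_sds,\qquad
\E[e^{-G_\tau}]=\E\left[\int_0^Tf_te^{-G_t}dt+S_Te^{-G_T}\right],
\end{equation}
the last term being absent under (H2b). She minimizes this cost.

\medskip
\noindent We use two classical facts, see \cite[Chapter 7]{LS}. For every strategy and $t<T$, the law of $Y$ on $[0,t]$ is absolutely continuous with respect to $\P$. Hence prices, and stochastic integrals against $Y$, which are defined $\P$-a.s.\ are unambiguously defined along any strategy. Conversely, if $\Q$ is a probability on $\Omega$ with $\Q\ll\P$ on $\cF_t$ for every $t\in I$, then $Y=Z+\int_0^\cdot\beta_sds$ for a $\Q$-Brownian motion $Z$ and a functional $\beta$ of the past of $Y$, with $\int_0^t\beta_s^2ds<\infty$, $\Q$-a.s., for $t\in I$. We call such a $\Q$ a \emph{feedback strategy}.

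\begin{definition}\label{def:eq}
An equilibrium is a pricing rule $P$ together with feedback strategies $\Q^1,\dots,\Q^n$ such that
\begin{itemize}
\item[$(i)$] for every $i$, $\Q^i$ minimizes the cost \eqref{eq:cost} among all strategies;
\item[$(ii)$] if $V$ has law $\mu$ and $Y$ has conditional law $\Q^i$ given $V=v_i$, then $P_t=\E[V|\cF_t]$ for a.e.\ $t$.
\end{itemize}
\end{definition}
\noindent Since $\tau$ is independent, conditioning also on $\{\tau>t\}$ would not change $(ii)$.

\section{The problem of the insider}\label{sec:insider}

Given a pricing rule $P$ and $a\in\R_+^n$, let $N=N[a,P]$ be the solution on $I$ of
\begin{equation}\label{eq:N}
dN^i_t=(v_i-P_t)N^i_t\,dY_t-r_t(1-N^i_t)\,dt,\qquad N_0^i=a_i,\qquad 1\le i\le n.
\end{equation}
Equivalently $d(SN^i)=(v_i-P)SN^idY-fdt$, so that
\begin{equation}\label{eq:explicit}
S_tN^i_t=\cE^i_t\left(a_i-\int_0^t\frac{f_s}{\cE^i_s}\,ds\right),\qquad \cE^i:=\cE\left(\int_0^\cdot(v_i-P_s)dY_s\right).
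\end{equation}
In particular, a component which becomes negative remains negative. Since $P$ is bounded, $\sup_{s\le t}(\cE^i_s)^{\pm1}$ has moments of all orders under $\P$, bounded uniformly in $P$. It follows that for $t\in I$,
\begin{equation}\label{eq:cont}
a^k\to a\ \text{ and }\ \E\int_0^t|P^k_s-P_s|^2ds\to0\quad\Longrightarrow\quad \E\sup_{s\le t}\big|N_s[a^k,P^k]-N_s[a,P]\big|^2\to0 .
\end{equation}

\begin{remark}
As long as $N^i>0$, the process $U^i:=-\log N^i$ satisfies
\[dU^i_t=-(v_i-P_t)dY_t+\Big(\tfrac12(v_i-P_t)^2+r_t\big(e^{U^i_t}-1\big)\Big)dt .\]
It plays the role of the certainty equivalent. The last term is the one which appears in the backward equation of \cite{JMPR} for exponential utility with a random horizon and exogenous prices. Like that paper, we shall reach non-integrable hazard rates by truncation.
\end{remark}

\noindent The next statement adapts the verification argument of \cite{Back,Cho}.

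\begin{prop}\label{prop:verif}
Suppose that $N^i\le1$ on $I$, $\P$-a.s. Then, when $V=v_i$, every strategy has cost at least $a_i$. The cost is equal to $a_i$ for any strategy along which, a.s., $N^i\ge0$ on $I$ and, under {\rm(H2a)}, $N^i_T=1$.
\end{prop}

\begin{proof}
Fix a strategy. By absolute continuity, and continuity at $T$ under (H2a), we have $N^i\le1$ along it. Let
\[\Lambda_t:=S_tN^i_te^{-G_t}+\int_0^tf_se^{-G_s}ds,\qquad \zeta:=\inf\{t,\ N^i_t<0\}.\]
It\^o's formula gives $d\Lambda=(v_i-P)SN^ie^{-G}dZ$. Up to time $\zeta$ the integrand is bounded in absolute value by $\Delta\Lambda$. Hence $\Lambda_{\cdot\wedge\zeta}$ is a true martingale. Using $N^i\le1$, and $N^i_\zeta=0$ on $\{\zeta\le t\}$, we get
\begin{equation}\label{eq:ineq}
a_i=\E[\Lambda_{t\wedge\zeta}]\le S_t\E[e^{-G_t}]+\E\int_0^tf_se^{-G_s}ds,\qquad t\in I.
\end{equation}
Under (H2a), the choice $t=T$ proves both assertions.

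Assume (H2b). If the cost $\int_0^Tr_tS_t\E[e^{-G_t}]dt$ is finite, then $\liminf_{t\to T}S_t\E[e^{-G_t}]=0$, because $r$ is not integrable near $T$. The lower bound then follows from \eqref{eq:ineq}. If $N^i\ge0$ on $I$, then $\E\int_0^tf_se^{-G_s}ds\le\E[\Lambda_t]=a_i$ for all $t<T$, which is the reverse inequality.
\end{proof}

\begin{definition}\label{def:comp}
A family $L=(L^1,\dots,L^n)$ of non-negative $\P$-martingales on $I$ is compatible with $(a,P)$ if, with $N=N[a,P]$,
\begin{itemize}
\item[{\rm(C1)}] $D:=\sum_iL^i$ is equal to $\cE(\int_0^\cdot\gamma_sdY_s)$ for some predictable $\gamma$ with $|\gamma|\le\Delta/2$;
\item[{\rm(C2)}] $\sum_iv_iL^i=PD$, $dt\otimes d\P$-a.e.;
\item[{\rm(C3)}] for all $i$ and $t\in I$, $L^i_t(N^i_t)^-=0$, and under {\rm(H2a)}, $L^i_T(1-N^i_T)=0$, $\P$-a.s.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:verif}
Suppose that all components of $N[a,P]$ are at most $1$ on $I$, $\P$-a.s., and that $L$ is compatible with $(a,P)$ and satisfies $L_0=\mu$. Let $\Q^i$ be the probability on $\Omega$ with density $L^i_t/\mu_i$ on $\cF_t$, $t\in I$. Then $(P,\Q^1,\dots,\Q^n)$ is an equilibrium.
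\end{theorem}

\begin{proof}
By (C3) and continuity of paths, $\Q^i$-a.s.\ we have $N^i\ge0$ on $I$, and $N^i_T=1$ under (H2a). Hence $\Q^i$ is optimal by Proposition \ref{prop:verif}. By Bayes' formula, the conditional probability of $\{V=v_i\}$ given $\cF_t$ is $L^i_t/D_t$. Thus (C2) is Condition $(ii)$ of Definition \ref{def:eq}.
\end{proof}

\noindent It remains to construct a triple $(a,P,L)$ with these properties.

\section{Analysis of the system \eqref{eq:N}}\label{sec:analysis}

We call \emph{gauge} a continuous function $\rho:I\times\R_+^n\to\R_+$ such that, for $c\ge0$,
\[\rho(t,cJ)=c\rho(t,J),\qquad \rho(t,J)\ge\max_iJ_i,\qquad |\rho(t,J)-\rho(t,J')|\le2|J-J'|_1.\]
We shall find a gauge and pricing rules for which $\rho(t,N_t^+)=1$ at all times. This implies the constraint $N^i\le1$.

\subsection{A stability result}

In the next lemma the filtration may be any one in which $Y$ is a Brownian motion. The definition of $N[a,P]$ and \eqref{eq:cont} are unchanged in that setting.

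\begin{lemma}\label{lem:stab}
Let $\rho$ be a gauge and $t\in I$. Let $(a^k)$ converge in $\R_+^n$, let $P^k$ be progressively measurable with values in $[v_1,v_n]$, and set $N^k:=N[a^k,P^k]$. Suppose that $e^k_s:=\rho(s,(N^k_s)^+)-1$ satisfies $\sup_{s\le t}|e^k_s|\to0$ in probability. Then $(P^k)$ converges in $L^2([0,t]\times\Omega)$.
\end{lemma}

\begin{proof}
Define
\[y^k_s:=\exp\Big(\int_0^sP^k_udY_u+\frac12\int_0^s(P^k_u)^2du\Big),\qquad
H^{k,i}_s:=\exp\Big(v_iY_s+v_i\int_0^sP^k_udu-\frac{v_i^2s}2\Big).\]
The exponential in \eqref{eq:explicit} is $H^{k,i}/y^k$. Setting $\Theta^k:=Sy^kN^k$ and using homogeneity, we obtain
\begin{equation}\label{eq:volterra}
\Theta^{k,i}_s=H^{k,i}_s\Big(a^k_i-\int_0^s\frac{f_uy^k_u}{H^{k,i}_u}du\Big),\qquad
S_sy^k_s(1+e^k_s)=\rho\big(s,(\Theta^k_s)^+\big).
\end{equation}
Choose $\delta_k\downarrow0$ with $\P[\sup_{s\le t}|e^k_s|\ge\delta_k]\to0$. For $R>0$ and two indices $k,l$, let $\sigma$ be the minimum of $t$ and of the first time at which
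\[|Y|+|\log y^k|+|\log y^l|\ge R,\quad\text{or}\quad|e^k|\ge\delta_k,\quad\text{or}\quad|e^l|\ge\delta_l.\]
Put $\delta:=|a^k-a^l|+\delta_k+\delta_l$ and $\Pi_s:=\int_0^s|P^k_u-P^l_u|du$. The constants below depend on $R$ and $t$, but not on $k,l$. Since $\rho$ is Lipschitz and $S\ge S_t>0$ on $[0,t]$, \eqref{eq:volterra} gives, for $s<\sigma$,
\[|y^k_s-y^l_s|\le C\Big(\delta+\Pi_s+\int_0^sf_u|y^k_u-y^l_u|du\Big).\]
By Gronwall's lemma, $|y^k_s-y^l_s|\le C(\delta+\Pi_s)$. Passing to logarithms, we deduce that
\[\Big|\int_0^s(P^k_u-P^l_u)dY_u\Big|\le C(\delta+\Pi_s),\qquad s\le\sigma.\]
Let $\phi(s):=\E\int_0^{s\wedge\sigma}|P^k_u-P^l_u|^2du$. The It\^o isometry and the Cauchy--Schwarz inequality yield, for every $h>0$,
\[\phi(s)\le C\big(\delta^2+\phi((s-h)^+)+h\phi(s)\big).\]
We take $h=1/(2C)$ and iterate finitely many times to get $\phi(t)\le C\delta^2$. Therefore
\[\E\int_0^t|P^k_u-P^l_u|^2du\le C\delta^2+\Delta^2t\,\P[\sigma<t].\]
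As the $P^k$ are uniformly bounded, $\limsup_{k,l\to\infty}\P[\sigma<t]$ tends to $0$ when $R\to\infty$. Hence $(P^k)$ is a Cauchy sequence.
\end{proof}

\subsection{Truncated equations and a priori estimates}

For every $k\ge1$ we make the following choices, in this order.
\begin{itemize}
\item Under (H2a), $T_k:=T$. Under (H2b), $T_k<T$ and $T_k\uparrow T$.
\item The function $r^k$ is smooth, non-negative and non-decreasing on $[0,T_k]$, and $r^k\to r$ in $L^1([0,t])$ for every $t\in I$. This is possible by (H1).
\item The level $\ell_k$ satisfies $\ell_k\ge\max(2,k,4n\int_0^{T_k}r^k_sds)$. The function $\varphi_k:\R_+\to[0,\ell_k+1]$ is smooth, concave and non-decreasing, equal to the identity on $[0,\ell_k]$ and constant on $[\ell_k+2,\infty)$. We set $g_k(u):=\varphi_k(e^u)-1$.
\item With $d:=\min_i(v_{i+1}-v_i)$, the number $\eta_k\in(0,1/k]$ satisfies $(1/\eta_k-1)d^2\ge8\ell_kr^k_{T_k}$.
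\end{itemize}
In this subsection we drop the index $k$ from $\ell,\varphi,g,\eta$. Concavity gives $s\varphi'(s)\le\varphi(s)$. From this and $\ell\ge2$ we get, for $u\ge0$,
\begin{equation}\label{eq:g}
0\le g(u)\le\min(\ell,e^u-1),\qquad 0\le g'(u)\le g(u)+1,\qquad |g'(u)-1|\le g(u).
\end{equation}
To have a non-degenerate equation we add $n$ small fictitious assets. Let $\bv_i:=(v_i,e_i/k)\in\R^{1+n}$ and $\bY:=(Y,W)$, where $W$ is an independent $n$-dimensional Brownian motion. Set
\[\cA:=\frac12\sum_{i,j}(\bv_i\cdot\bv_j)\partial^2_{ij},\quad
\cV(q):=\sum_iq_i|\bv_i|^2-\Big|\sum_iq_i\bv_i\Big|^2,\quad
F(t,u,q):=\frac12\cV(q)+r^k_t\sum_iq_ig(u_i),\]
and consider on $[0,T_k]\times\R^n$ the equation
\begin{equation}\label{eq:pde}
\partial_t\Gamma+\cA\Gamma=F(t,x+\Gamma\1,-\nabla\Gamma),\qquad
\Gamma(T_k,x)=\Gamma^\eta(x):=\eta\log\sum_ie^{-x_i/\eta}.
\end{equation}
We write $q:=-\nabla\Gamma$ and $U:=x+\Gamma\1$.

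\begin{lemma}\label{lem:pde}
Equation \eqref{eq:pde} has a smooth solution, whose derivatives of all positive orders are bounded, such that
\begin{itemize}
\item[$(i)$] $\Gamma(t,x+c\1)=\Gamma(t,x)-c$ for $c\in\R$, and $q$ takes its values in $\cK$;
\item[$(ii)$] $\max_i(-x_i)\le\Gamma(t,x)\le\log\sum_ie^{-x_i}$, and in particular $U_i\ge0$;
\item[$(iii)$] $\partial_t\Gamma\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Existence and $(i)$.} We first replace each $q_i$ in $F$ by $\chi(q_i)$, where $\chi$ is smooth with compact support and is the identity on $[-1,2]$. The equation for $\Gamma-\Gamma^\eta$ is then a non-degenerate heat equation with constant coefficients, whose nonlinearity is bounded together with all its derivatives. By the usual fixed point argument on Duhamel's formula, it has a unique solution which is bounded together with all its derivatives. The comparison principle holds in this class by linearization.

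The function $\Gamma(t,x+c\1)+c$ solves the same problem. Uniqueness gives the first part of $(i)$, hence $q\cdot\1=1$. Let $\mathcal L:=\partial_t+\cA+F_q\cdot\nabla$, the derivatives of $F$ being evaluated at $(t,U,q)$. Differentiating in $x_i$, we find
\begin{equation}\label{eq:q}
\mathcal Lq_i=-F_{u_i}+q_i\sum_jF_{u_j},\qquad F_{u_i}=r^k\chi(q_i)g'(U_i).
\end{equation}
As $\chi(s)/s$ is bounded, this is a homogeneous linear equation for $q_i$ with bounded coefficients. Its terminal value is positive, so $q_i\ge0$. Thus $q\in\cK$ and the cut-off $\chi$ plays no role.

\medskip
\textbf{Step 2: Proof of $(ii)$.} For the function $\Gamma^\eta$ we have $U_i=-\eta\log q_i\ge0$ and $\cA\Gamma^\eta=\cV(q)/(2\eta)$. Moreover $g(U_i)\le2\ell(1-q_i)$. Indeed, this follows from $g\le\ell$ if $q_i\le1/2$, and from $g(U_i)\le1/q_i-1$ otherwise. Since $\cV(q)\ge\frac{d^2}2\sum_iq_i(1-q_i)$, the choice of $\eta$ gives
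\begin{equation}\label{eq:sub}
\cA\Gamma^\eta\ge F(t,x+\Gamma^\eta\1,-\nabla\Gamma^\eta),\qquad t\le T_k.
\end{equation}
Hence $\Gamma\ge\Gamma^\eta\ge\max_i(-x_i)$. For $\Gamma^1(x):=\log\sum_ie^{-x_i}$ the same computation gives $\cA\Gamma^1=\cV(q)/2\le F$. As $\Gamma^1\ge\Gamma^\eta$, we get $\Gamma\le\Gamma^1$.

\medskip
\textbf{Step 3: Proof of $(iii)$.} The function $p:=\partial_t\Gamma$ satisfies
\[\mathcal Lp-p\sum_jF_{u_j}=(r^k)'\sum_iq_ig(U_i)\ge0,\]
and $p(T_k,\cdot)\le0$ by \eqref{eq:sub}. The maximum principle yields $p\le0$.
\end{proof}

\noindent Define $\rho_k(t,J):=\exp\Gamma(t,-\log J_1,\dots,-\log J_n)$ for $J\in(0,\infty)^n$. By Lemma \ref{lem:pde}, $\rho_k(t,\cdot)$ is positively homogeneous, and
\begin{equation}\label{eq:rhok}
\max_iJ_i\le\rho_k(t,J)\le|J|_1,\qquad \partial_{J_i}\rho_k=q_ie^{U_i}=:m_i.
\end{equation}
As in the four step scheme of \cite{MPY}, we attach to \eqref{eq:pde} the equation with bounded Lipschitz coefficients
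\[dX^i_t=-\bv_i\cdot d\bY_t+F_{q_i}\big(t,U(t,X_t),q(t,X_t)\big)dt,\]
started from any time and position. We evaluate $q$, $U$ and $m$ along $X$, and we set
\[J_i:=e^{-U_i}\in(0,1],\qquad \bP:=\sum_iq_i\bv_i,\qquad \bar g:=\sum_jq_jg'(U_j).\]

\begin{lemma}\label{lem:proc}
The following properties hold.
\begin{itemize}
\item[$(i)$] $\rho_k(t,J(t))=1$, and $dJ_i=J_i(\bv_i-\bP)\cdot d\bY-r^kJ_ig(U_i)dt$.
\item[$(ii)$] $dq_i=b_idt+\bz_i\cdot d\bY$, where $|b|_1\le\sum_i\bv_i\cdot\bz_i$.
\item[$(iii)$] $0\le m_i\le2$, that is $0\le q_i\le2J_i$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $\Gamma(t,U)=0$ by Lemma \ref{lem:pde}$(i)$, which is the first claim. Next, $F_{q_i}=\frac12|\bv_i|^2-\bv_i\cdot\bP+r^kg(U_i)$ and $F-q\cdot F_q=\frac12|\bP|^2$. By It\^o's formula, $d\Gamma(t,X_t)=\bP\cdot d\bY+\frac12|\bP|^2dt$. Hence
\[dU_i=-(\bv_i-\bP)\cdot d\bY+\big(\tfrac12|\bv_i-\bP|^2+r^kg(U_i)\big)dt,\]
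which gives the equation for $J_i$.

\medskip
$(ii)$ By \eqref{eq:q}, $b_i=-r^kq_i(g'(U_i)-\bar g)$ and $\bz_i=\sum_j\partial^2_{ij}\Gamma\,\bv_j$. Using \eqref{eq:g}, and then the monotonicity in time of Lemma \ref{lem:pde}$(iii)$,
\[|b|_1\le2r^k\sum_iq_i|g'(U_i)-1|\le2r^k\sum_iq_ig(U_i)\le2F\le2\cA\Gamma=\sum_i\bv_i\cdot\bz_i.\]

$(iii)$ The product rule gives
\[dm_i=\big(e^{U_i}\bz_i-m_i(\bv_i-\bP)\big)\cdot\big(d\bY-(\bv_i-\bP)dt\big)+c_im_i\,dt,\qquad c_i:=r^k\big(g(U_i)-g'(U_i)+\bar g\big).\]
Under the measure which gives $\bY$ the bounded drift $\bv_i-\bP$, the process $m_ie^{-\int c_i}$ is a true martingale, since $c_i$ is bounded, $m_i\le e^{U_i}$, and $U_i$ has bounded coefficients. At time $T_k$ we have $m_i=q_i^{1-\eta}\le1$.

Let $M(t):=\sup_{j,x}m_j(t,x)$. If $e^{U_j}\le\ell$ then $g'(U_j)\ge1$, and otherwise $q_j\le M/\ell$. Thus $\bar g\ge(1-nM/\ell)^+$, and \eqref{eq:g} yields $c_i\ge-r^k\min(1,nM/\ell)$. Consequently
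\[M(t)\le\overline M(t):=\exp\Big(\int_t^{T_k}r^k_s\min\big(1,nM(s)/\ell\big)ds\Big).\]
The function $\overline M$ is continuous and $\overline M(T_k)=1$. If $\overline M\le2$ on $[t,T_k]$, then $\overline M(t)\le e^{1/2}<2$ by the choice of $\ell$. Hence $\overline M\le2$ on $[0,T_k]$.
\end{proof}

\begin{lemma}\label{lem:gauge}
A subsequence of $(\rho_k)$ converges locally uniformly on $I\times\R_+^n$ to a gauge $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:rhok} and Lemma \ref{lem:proc}$(iii)$, $\rho_k(t,\cdot)$ is $2$-Lipschitz for $|\cdot|_1$ and extends to $\R_+^n$. Let $J\in(0,\infty)^n$ satisfy $\rho_k(t,J)=1$, and start the process of Lemma \ref{lem:proc} from $J$ at time $t$. Since $0\le J_ig(U_i)\le1$, we have for $s>t$
\[|\rho_k(s,J)-\rho_k(t,J)|=\E|\rho_k(s,J)-\rho_k(s,J(s))|\le2\E|J(s)-J|_1\le C\Big(\sqrt{s-t}+\int_t^sr^k_udu\Big),\]
with $C$ independent of $k$. By homogeneity and the local $L^1$ convergence of $r^k$, the $\rho_k$ are locally equicontinuous. We conclude with the Arzel\`a--Ascoli theorem.
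\end{proof}

\subsection{Construction of the pricing rules}

We keep this subsequence and this gauge. For $w\in\cK$, set $a(w):=w/\rho(0,w)$.

\begin{prop}\label{prop:limit}
For every $w\in\cK$ there is a pricing rule $P^w$ such that $N:=N[a(w),P^w]$ satisfies $\rho(t,N^+_t)=1$ on $I$, $\P$-a.s. The map $w\mapsto P^w$ is continuous into $L^2([0,t]\times\Omega)$ for every $t\in I$. Moreover $P^w=v\cdot q$ for a continuous adapted $\cK$-valued process $q$ such that
\begin{itemize}
\item[$(i)$] $dq=b\,dt+z\,dY$ with $|b|_1\le v\cdot z$;
\item[$(ii)$] $q_i\le2(N^i)^+$, and under {\rm(H2a)}, $q_i(T)=0$ on $\{N^i_T<1\}$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $w^k\to w$ in $\cK$ with positive coordinates. Let $J^k,q^k,b^k,\bz^k$ be the processes of Lemma \ref{lem:proc}, started at time $0$ from $J^k(0)=a^k:=w^k/\rho_k(0,w^k)$. Then $a^k\to a(w)$. Set $P^k:=v\cdot q^k$ and $N^k:=N[a^k,P^k]$, and fix $t\in I$.

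\medskip
\textbf{Step 1: The effect of the truncation vanishes.} We claim that
\begin{equation}\label{eq:JN}
\sup_{s\le t}|J^k(s)-(N^k_s)^+|\longrightarrow0\quad\text{in probability}.
\end{equation}
Let $S^k$ and $f^k$ be associated with $r^k$. Let $\psi_k(x):=x\varphi_k(1/x)$, which lies in $[0,1]$ and equals $1$ for $x\ge1/\ell_k$. Let $\cE^{k,i}$ be the exponential in \eqref{eq:explicit} for $P^k$, and set
\[\hat\cE^{k,i}:=\cE^{k,i}\,\cE\Big(\frac1k\int_0^\cdot(e_i-q^k)\cdot dW\Big).\]
By Lemma \ref{lem:proc}$(i)$,
\[S^kJ^k_i=\hat\cE^{k,i}B,\qquad B_s:=a^k_i-\int_0^s\frac{f^k_u\psi_k(J^k_i(u))}{\hat\cE^{k,i}_u}du>0.\]
Define $\bar B$ like $B$, with $\psi_k$ replaced by $1$. The two processes coincide up to the first time $\sigma$ at which $J^k_i\le1/\ell_k$. After $\sigma$ we have $0\le\bar B^+\le B\le B_\sigma$. Hence
\[\sup_{s\le t}|B_s-\bar B_s^+|\le\ell_k^{-1}\sup_{s\le t}(\hat\cE^{k,i}_s)^{-1}.\]
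Now $f^k\to f$ in $L^1([0,t])$, $S^k\to S$ uniformly on $[0,t]$, and $\hat\cE^{k,i}/\cE^{k,i}\to1$ uniformly on $[0,t]$ in probability. The variables $\sup_{s\le t}(\cE^{k,i}_s)^{\pm1}$ are bounded in probability. Comparing with \eqref{eq:explicit} proves \eqref{eq:JN}.

\medskip
\textbf{Step 2: Convergence of the prices.} By \eqref{eq:JN}, Lemma \ref{lem:proc}$(i)$ and Lemma \ref{lem:gauge}, the sequence $(a^k,P^k)$ satisfies the hypothesis of Lemma \ref{lem:stab}. Hence $P^k$ converges in $L^2([0,t]\times\Omega)$, for every $t\in I$, to a process $P^w$.

Repeat the construction with an independent copy $W'$ of $W$, and apply Lemma \ref{lem:stab} to the sequence which alternates between the two constructions. The two limits coincide. So for a.e.\ $s$, the variable $P^w_s$ is a function of the past of $(Y,W)$ and also a function of the past of $(Y,W')$. By independence it is a function of the past of $Y$. Thus $P^w$ has a version which is a pricing rule.

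By \eqref{eq:cont} and \eqref{eq:JN}, $J^k\to N^+$ locally uniformly in probability, and $\rho(s,N_s^+)=1$. Finally, if $w_j\to w$, Lemma \ref{lem:stab} applies to the sequence which alternates between $(a(w_j),P^{w_j})$ and $(a(w),P^w)$. This proves the continuity in $w$.

\medskip
\textbf{Step 3: The process $q$.} Apply It\^o's formula to $|q^k|^2\le1$ and use Lemma \ref{lem:proc}$(ii)$:
\[\E\int_0^t|\bz^k_s|^2ds\le1+2\E\int_0^t|b^k_s|_1ds\le1+C\E\int_0^t|\bz^k_s|ds.\]
Hence $\bz^k$ and $b^k$ are bounded in $L^2([0,t]\times\Omega)$. Let $z^k\in\R^n$ collect the coefficients of $dY$ in $\bz^k$, and denote by a bar the optional projection on the filtration of $Y$. Since $W$ is independent of $Y$,
\[\bar q^k_s=q^k_0+\int_0^s\bar b^k_udu+\int_0^s\bar z^k_udY_u,\qquad |\bar b^k|_1\le v\cdot\bar z^k+\epsilon^k,\]
where $\epsilon^k$ has $L^2([0,t]\times\Omega)$ norm at most $C/k$. Along a diagonal subsequence, $q_0^k\to q_0$ and $(\bar b^k,\bar z^k)\to(b,z)$ weakly in $L^2([0,t]\times\Omega)$ for all $t\in I$. Set $q:=q_0+\int_0^\cdot b_udu+\int_0^\cdot z_udY_u$. Then $\bar q^k_s\to q_s$ weakly in $L^2$ for every $s\in I$.

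By convexity, $q$ is $\cK$-valued and $(i)$ holds. By Step 2, $v\cdot q=P^w$ a.e., and we take this continuous version of $P^w$. The inequality $q^k_i\le2J^k_i$ passes to the limit. Under (H2a), $q^k_i(T)=J^k_i(T)^{1/\eta_k}$ tends to $0$ in probability on $\{N^i_T<1\}$, an event which belongs to the filtration of $Y$. This proves $(ii)$.
\end{proof}

\subsection{Existence of an equilibrium}

For $w\in\cK$, let $\mathcal M(w)\subset\cK$ be the set of initial values $L_0$ of the families compatible with $(a(w),P^w)$.

\begin{lemma}\label{lem:M}
The correspondence $\mathcal M$ has non-empty convex values and a closed graph. If $\nu\in\mathcal M(w)$ and $w_i=0$, then $\nu_i=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Convexity and closedness.} Condition (C1) says that $D=1+\int_0^\cdot\kappa_sdY_s$ with $|\kappa|\le\Delta D/2$. This is a convex condition, and (C2), (C3) are linear in $L$. So $\mathcal M(w)$ is convex.

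Let $w_j\to w$ and let $L^{(j)}$ be compatible with $(a(w_j),P^{w_j})$. By (C1), $L^{(j)}_t$ is bounded in $L^2$ for every $t\in I$. Along a diagonal subsequence, $L^{(j)}_t$ converges weakly in $L^2$ for every $t\in I$ to $L_t$, where $L$ is a family of non-negative martingales. The processes and their integrands then converge weakly in $L^2([0,t]\times\Omega)$. Condition (C1) is preserved because it is closed and convex. Conditions (C2) and (C3) are preserved because $P^{w_j}$ and $N[a(w_j),P^{w_j}]$ converge strongly in $L^2$, by Proposition \ref{prop:limit} and \eqref{eq:cont}. Hence the graph is closed.

\medskip
\textbf{Step 2: Non-emptiness.} Take $q,b,z$ from Proposition \ref{prop:limit}, and set $\lambda:=v\cdot z\ge0$. Since $b\cdot\1=0$,
\[|v\cdot b|=\Big|\sum_i\Big(v_i-\frac{v_1+v_n}2\Big)b_i\Big|\le\frac\Delta2|b|_1\le\frac\Delta2\lambda.\]
With $\gamma:=-(v\cdot b)/\lambda$ and $0/0:=0$, we therefore have
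\begin{equation}\label{eq:dP}
dP^w=\lambda(dY-\gamma\,dt),\qquad|\gamma|\le\Delta/2.
\end{equation}
Let $D:=\cE(\int_0^\cdot\gamma_sdY_s)$. As $P^w$ is bounded, $DP^w$ is a martingale. For $s\in I$, define
\[L^{s,i}_t:=\E[D_sq_i(s)\,|\,\cF_t],\qquad t\le s.\]
This family satisfies (C1) and (C2) on $[0,s]$. On $\{N^i_t<0\}$ we have $N^i_s<0$, so $q_i(s)=0$ and $L^{s,i}_t=0$. Under (H2a), $L^T$ is thus compatible, by the last assertion of Proposition \ref{prop:limit}. Under (H2b), we let $s\uparrow T$ and extract a weak limit as in Step 1. This limit is compatible.

\medskip
\textbf{Step 3: The faces.} If $w_i=0$, then \eqref{eq:explicit} shows that $N^i\le0$, and that $N^i_t<0$ as soon as $S_t<1$. By (C3), $L^i_T=0$ under (H2a), and $L^i_t=0$ for some $t$ under (H2b). In both cases $L^i_0=0$.
\end{proof}

\noindent We state the main result in the original units.

\begin{theorem}\label{th:main}
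Assume {\rm(H1)}, and {\rm(H2a)} or {\rm(H2b)}. For every $\alpha>0$ and every finitely supported law of $V$, there is an equilibrium $(P,\Q^1,\dots,\Q^n)$. In this equilibrium the price is continuous and
\[dP_t=\lambda_t(dY_t-\gamma_tdt),\qquad\lambda\ge0,\qquad|\gamma|\le\frac\alpha2(v_n-v_1),\]
where $Y-\int_0^\cdot\gamma_tdt$ is a Brownian motion under the law $\Q:=\sum_i\mu_i\Q^i$ of the order flow.
\end{theorem}

\begin{proof}
We may take $\alpha=1$. By Lemma \ref{lem:M}, Kakutani's theorem applies to the correspondence
\[(w,\nu)\longmapsto\Big(\operatorname*{argmax}_{w'\in\cK}\,w'\cdot(\mu-\nu)\Big)\times\mathcal M(w)\]
on $\cK\times\cK$. Let $(w,\nu)$ be a fixed point, and suppose that $\nu\ne\mu$. Then $\max_i(\mu_i-\nu_i)>0$, while $\mu_j-\nu_j<0$ for some $j$. This forces $w_j=0$, hence $\nu_j=0$, which contradicts $\nu_j>\mu_j$. Thus $\mu\in\mathcal M(w)$.

Since $\rho(t,N_t^+)=1$, all components of $N[a(w),P^w]$ are at most $1$. Theorem \ref{th:verif} now provides an equilibrium with $P=P^w$. Let $\gamma$ be the process of (C1). Under $\Q$, the process $Y-\int_0^\cdot\gamma_tdt$ is a Brownian motion and $P$ is a martingale. By \eqref{eq:dP}, the coefficient of $dY$ in $dP$ is $\lambda\ge0$. This gives the last assertion.
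\end{proof}

\section{Revelation of the value under (H2b)}\label{sec:reveal}

We return to $\alpha=1$. Our first result concerns all equilibria. It shows that the behaviour found in \cite{BB} for a risk neutral insider does not survive any amount of risk aversion.

\begin{prop}\label{prop:noequiv}
Under {\rm(H2b)}, there is no equilibrium in which some $\Q^i$ is equivalent to $\P$ on $\cF_t$ for all $t<T$.
\end{prop}

\begin{proof}
Suppose that there is one, and work under $\Q^i$. The optimal cost is at most $1$, which is the cost of not trading. Let
\[\Lambda_t:=\E\Big[\int_0^Tf_se^{-G_s}ds\,\Big|\,\cF_t\Big],\qquad K_t:=\Lambda_t-\int_0^tf_se^{-G_s}ds\ge0.\]
By local equivalence, $Z$ has the predictable representation property, so $d\Lambda=\kappa\,dZ$.

Let $h$ be bounded and predictable. Assume that it vanishes after a stopping time $\sigma\le t<T$ up to which $\Lambda$ and $\int_0^\cdot h_sdZ_s$ are bounded. The change of measure with density $\cE(\epsilon\int_0^\cdot h_sdZ_s)_t$ produces a strategy with rate $\beta+\epsilon h$, whose cost is
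\[\E\Big[\cE\Big(\epsilon\int_0^\cdot h_udZ_u\Big)_t\int_0^Tf_s\exp\Big(-G_s-\epsilon\int_0^s(v_i-P_u)h_udu\Big)ds\Big].\]
The derivative at $\epsilon=0$ must vanish, that is $\E\int_0^th_s(\kappa_s-(v_i-P_s)K_s)ds=0$. Hence $\kappa=(v_i-P)K$. It follows that $N^i:=Ke^G/S\ge0$ solves the equation in \eqref{eq:N}. Moreover $N^i_t\le1$, since otherwise the insider would lower her cost by ceasing to trade at time $t$ on $\{N^i_t>1\}$.

By equivalence, $0\le N^i\le1$ also holds $\P$-a.s. The process $S(1-N^i)$ is then a $\P$-martingale with values in $[0,S_t]$ at time $t$. As $S_t\to0$, it vanishes. So $N^i\equiv1$, and \eqref{eq:N} gives $P=v_i$ a.e. For $j\ne i$, the constant rate $c(v_j-v_i)$ then has a cost which tends to $0$ as $c\to\infty$ when $V=v_j$. All costs being positive, $\Q^j$ cannot be optimal.
\end{proof}

\noindent In the equilibrium that we have constructed, the order flow eliminates all the false values.

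\begin{theorem}\label{th:reveal}
Assume {\rm(H1)} and {\rm(H2b)}. In the equilibrium of Theorem \ref{th:main}, there is almost surely a time $\zeta<T$ such that $P_t=V$ for all $t\in[\zeta,T)$.
\end{theorem}

\begin{proof}
Under $\Q$, the bounded martingale $P$ has a limit $P_T$, and $B:=Y-\int_0^\cdot\gamma_sds$ is a Brownian motion. Let $A_i:=\{N^i_t\ge0\text{ for all }t<T\}$. We first show that
\begin{equation}\label{eq:claim}
P_T=v_i\quad\Q\text{-a.s. on }A_i.
\end{equation}
On $A_i$ we have $a_i\ge\int_0^Tf_s/\cE^i_s\,ds$ by \eqref{eq:explicit}. Hence, for every $t<T$,
\[S_t\ge S_tN^i_t\ge\int_t^Tf_s\frac{\cE^i_t}{\cE^i_s}ds\ge S_t-\int_t^Tf_s\big(\log\cE^i_s-\log\cE^i_t\big)ds.\]
We integrate by parts. There is no boundary term, since $\log\cE^i$ has bounded coefficients under $\Q$ and $S$ decays exponentially if $T=\infty$. Dropping a non-positive term, we obtain
\begin{equation}\label{eq:sign}
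\int_t^TS_s(v_i-P_s)\,dY_s\ge0\quad\text{on }A_i.
\end{equation}
Set $\sigma_t^2:=\int_t^TS_s^2ds<\infty$, and $S:=0$ after $T$. By (H1), $S_tS_{t+2u}\le S_{t+u}^2$ and $S_{t+u}\le S_tS_u$. Therefore $\int_t^TS_sds\le2\sigma_t^2/S_t\le2\sigma_0\sigma_t$. Dividing \eqref{eq:sign} by $\sigma_t$ gives, on $A_i$,
\[(v_i-P_t)\xi_t\ge-\Delta^2\sigma_0-|\epsilon_t|,\qquad
\xi_t:=\frac1{\sigma_t}\int_t^TS_sdB_s,\qquad
\epsilon_t:=\frac1{\sigma_t}\int_t^TS_s(P_t-P_s)dB_s.\]
We have $\E^\Q[\epsilon_t^2]\le\E^\Q[(P_T-P_t)^2]\to0$ as $t\to T$. With $c:=\Delta^2\sigma_0+1$, it follows that
\[\Q\big[A_i\cap\{(v_i-P_t)\xi_t<-c\}\big]\longrightarrow0.\]
On the other hand, $\xi_t$ is a standard Gaussian variable independent of $\cF_t$, and $\Q[A_i|\cF_t]\to\1_{A_i}$ in $L^1$. So the same probability tends to $\E^\Q[\1_{A_i}\Phi(-c/|v_i-P_T|)]$, where $\Phi$ is the Gaussian distribution function and $\Phi(-\infty)=0$. This proves \eqref{eq:claim}.

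Under $\Q^i\ll\Q$, the event $A_i$ has probability one by (C3), so $P_T=v_i$. By \eqref{eq:claim}, $A_j$ then has probability zero for $j\ne i$. Thus each $N^j$, $j\neq i$, is negative from some time before $T$ onwards, and $L^j$ vanishes from that time by (C3). After the last of these times, (C2) and continuity give $P=v_i$.
\end{proof}

\begin{remark}
Since $\tau$ is independent and $S_\zeta>0$, the market learns the value exactly, before it is announced, with positive probability. For an exponential time this is true however small $\alpha$ is, whereas in the risk neutral equilibrium of {\rm\cite{BB}} it never happens.
\end{remark}

\end{document}
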